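\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pslc}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\out}{Out}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The disc-busting criterion]{A short proof of the disc-busting criterion for separable-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee characterized the separable-stable representations among the discrete and faithful representations of a compression body group into $\pslc$: apart from one excluded type of compression body, they are those whose parabolic curves and ending laminations are disc-busting. We give a simpler proof, which does not use Cannon--Thurston maps. Both implications are deduced from one lemma about nearest point projections.
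\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact hyperbolizable $3$-manifold whose boundary is nonempty and contains no torus. The convex cocompact characters form a domain of discontinuity for $\out(\pi_1(M))$ in the $\pslc$-character variety, and one would like to know how far this domain can be enlarged. For a handlebody, Minsky \cite{Min} found a strictly larger domain, the primitive-stable characters, and Jeon--Kim--Ohshika--Lecuire \cite{JKOL} described its discrete and faithful points by their end invariants. Lee \cite{Lee} carried Minsky's construction over to compression bodies, under the name of separable-stability. Kim and Lee \cite{KL} then did the same for the description by end invariants.

Call an element of $\pi_1(M)$ \emph{separable} if some proper free factor contains it. Separable-stability asks that the orbit map to $\H^3$ be uniformly quasi-isometric along the axes of such elements (Definition \ref{def:ss}). We give a new proof of the following theorem.

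\begin{thm}[Kim--Lee \cite{KL}, Theorem 1.1]\label{thm:main}
Suppose that $M$ is a nontrivial hyperbolizable compression body, that $\partial M$ contains no torus, and that $M$ is not a boundary connect sum of two trivial $I$-bundles over closed surfaces. A discrete and faithful representation $\rho:\pi_1(M)\to\pslc$ is separable-stable if and only if all parabolic curves and all ending laminations of $\H^3/\rho(\pi_1(M))$ are disc-busting.
\end{thm}

Here the curves and laminations lie on the boundary of a relative compact core. One of them, $\lambda$, is \emph{disc-busting} if it has a transverse measure for which $i(\lambda,m)$ is bounded away from zero as $m$ ranges over the meridians of the core. For the excluded manifolds, \cite{KL} uses a different notion of separability and proves a separate theorem, which we do not discuss.

The proof of sufficiency in \cite{KL}, like those in \cite{JKOL} and \cite{Lee}, depends on Mj's theorem \cite{Mj} on the existence and the fibres of Cannon--Thurston maps, and so on the model manifolds of the ending lamination theorem. It also needs Otal's labelled Whitehead graphs, and a comparison of these graphs across the homeomorphism types homotopy equivalent to $M$. The proof of necessity produces essential annuli from Casson's criterion and a theorem of Lecuire \cite{Lec}.

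We use none of these. Our main tool is Lemma \ref{lem:proj}. It says that if the axes of $a$, $b$ and $ab$ belong to one closed invariant family, then the axes of $a$ and $b$ have nearby projections to any line of a disjoint family. For sufficiency, we follow a geodesic of $\H^3$, choose a loop of bounded length at each step, and project the axes of these loops to a separable axis. For necessity we exchange the roles, and project separable axes to the axis of a curve close to an ending lamination. The background we assume consists of tameness and the classical facts about ends listed in Section \ref{sec:ends}.

Several of the ideas have earlier sources. Section \ref{sec:tight} is a condensed form, with full proofs, of the cut vertex argument of Whitehead \cite{Wh}, Stallings \cite{St} and Otal \cite{Ot}; Minsky \cite{Min} first applied that argument to stability. Lemma \ref{lem:area} is a variant of Bonahon's intersection number lemma \cite{Bon}. Passing from a point to a short loop through it is modelled on Minsky's short curve projection (see \cite{MinELC}). For a general comparison between limits of short geodesics and the fibres of Cannon--Thurston maps, see Minsky--Wang \cite{MW}.

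\section{Preliminaries}

\subsection{Compression bodies}
Let $\Gamma=\pi_1(M)$. This group is a nontrivial free product of infinite cyclic groups and closed surface groups of genus at least two, and it is not the free product of two surface groups. We need nothing else about $M$, and the last condition enters only through the next lemma.

\begin{lem}\label{lem:product}
If $\Gamma=A*B$ with $A$ and $B$ nontrivial, then $ab$ is separable for some nontrivial $a\in A$ and $b\in B$.
\end{lem}

\begin{proof}
By the theorems of Grushko and Kurosh, one factor, say $A$, is cyclic or freely decomposable. Take any nontrivial $b\in B$. If $A=\langle a\rangle$, then $\Gamma=\langle ab\rangle*B$. If $A=A_1*A_2$, take $a\in A_1$; then $ab$ lies in the proper free factor $A_1*B$.
\end{proof}

\subsection{Separable-stable representations}
The group $\Gamma$ is torsion-free and Gromov hyperbolic. Fix a Cayley graph for it. We freely use the Morse lemma, the local-to-global principle for quasi-geodesics, and the continuity of endpoints in a family of uniform quasi-geodesics (see \cite{CDP}).

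\begin{dfn}\label{def:ss}
A representation $\rho:\Gamma\to\pslc$ is \emph{separable-stable} if an orbit map $h\mapsto\rho(h)o$ sends the geodesics of the Cayley graph that join the fixed points of separable elements to uniform quasi-geodesics of $\H^3$.
\end{dfn}

To have exact axes, we fix a faithful convex cocompact action of $\Gamma$ on a second copy $X$ of hyperbolic $3$-space; one exists by Klein combination. A \emph{line} is an unordered pair of distinct points of $\partial\Gamma$, identified with the geodesic of $X$ that joins them. A nontrivial $a\in\Gamma$ has an axis $\Ax(a)$ and a translation length $\|a\|$ in $X$. We write $\pi_l:X\to l$ for the nearest point projection to a line $l$, which is $1$-Lipschitz. In the space of lines, put
\[
\cS=\overline{\{\Ax(g): g\neq1 \text{ is separable}\}}.
\]

\begin{lem}\label{lem:limit}
For any sequence $a_n$ of nontrivial elements, one of the following holds.
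\begin{enumerate}
\item For some $n_0$, the lines $\Ax(a_n)$ with $n\geq n_0$ lie in a closed invariant set disjoint from $\cS$.
\item After passing to a subsequence and conjugating each term, $\Ax(a_n)$ converges to a line in $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cA_k$ be the closure of $\bigcup_{n\geq k}\Gamma\cdot\Ax(a_n)$. Choose a compact subset of $X$ that meets a translate of every line. The lines of $\cA_k\cap\cS$ that meet it form a decreasing sequence of compact sets. If one of these is empty we have (1). Otherwise they have a common element, and we have (2).
\end{proof}

\begin{lem}\label{lem:proj}
Let $\cA$ and $\cB$ be disjoint closed invariant sets of lines. There is a constant $K$ with the following property. If the axes of $a$ and $b$, and of $ab$ when $ab\neq1$, belong to $\cA$, then
\[
\diam\pi_l\bigl(\Ax(a)\cup\Ax(b)\bigr)\leq K\qquad\text{for every } l\in\cB .
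\]
\end{lem}

\begin{proof}
Let $\epsilon=\min_{a\neq1}\|a\|>0$. By hyperbolic trigonometry there is $c$ such that, whenever the projections of $x$ and $y$ to a geodesic are at least $\epsilon$ apart, the segment between the projections lies in the $c$-neighborhood of $[x,y]$.

First, $\diam\pi_l(l')$ has an upper bound $K_0$ for $l\in\cB$ and $l'\in\cA$. Otherwise, longer and longer segments of lines in $\cB$ would lie within $c$ of lines in $\cA$. Translating their midpoints into a compact set and taking limits, we would find a line in $\cA\cap\cB$.

Now suppose that $\Ax(a)$ and $\Ax(b)$ are far apart. Let $[p,q]$ be their common perpendicular, with $p\in\Ax(a)$, and let $z$ be its midpoint. The segments $[z,a^{\pm1}z]$ pass within $c$ of $p$, and the segments $[z,b^{\pm1}z]$ pass within $c$ of $q$. So the $ab$-invariant broken geodesic with vertices
\[
\dots,\ b^{-1}z,\ z,\ az,\ abz,\ \dots
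\]
has long sides and nearly straight angles. Once $d(p,q)$ exceeds some $d_0=d_0(c)$, it stays within distance $1$ of a geodesic, which must be $\Ax(ab)$. Thus either the axes of $a$ and $b$ are within $d_0$ of each other, or both are within $c+1$ of $\Ax(ab)$. Take $K=3K_0+d_0+2c+2$.
\end{proof}

\subsection{End invariants}\label{sec:ends}
From now on $\rho$ is discrete and faithful, $\Gamma$ acts on $\H^3$ through $\rho$, and $N=\H^3/\Gamma$. The manifold $N$ is tame (Agol \cite{Ag}, Calegari--Gabai \cite{CG}), so its injectivity radius is bounded on the convex core (Canary \cite[Corollary A]{Can96}; see also \cite{Bow}). That is:
\begin{itemize}
\item[(E1)] There is $L_0$ such that every point in the convex hull of the limit set of $\rho(\Gamma)$ is moved at most $L_0$ by some nontrivial element.
\end{itemize}
Put $L=2L_0+2$. Call a nontrivial element \emph{short} if it moves some point of $\H^3$ at most $L$. In particular, parabolic elements are short.

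Remove from $N$ disjoint cusp neighborhoods, small enough to miss the closed geodesics of length at most $L$, and call the rest $N_0$. By tameness there is a relative compact core $C\subset N_0$ with product complement. It meets the boundary of each cusp in an annulus, whose core is a \emph{parabolic curve}. Each component $F$ of $\partial C$ minus the open annuli bounds an \emph{end} $E=F\times[0,\infty)$, and $N_0$ is the union of $C$ and the ends.

The core $C$ is irreducible, but it need not be homeomorphic to $M$. A \emph{meridian} is the boundary of an essential disc in $C$. Such a disc gives a nontrivial free splitting of $\Gamma$, so a curve on $\partial C$ that misses a meridian is separable.

Give $\partial C$ a hyperbolic metric in which the annuli are thin collars of closed geodesics, and write $\ell$ for length in this metric. When we discuss geodesics on $F$, we add the adjacent half-collars to $F$, so that it is bounded by parabolic curves. An end $E$ is \emph{geometrically infinite} if its intersection with the convex core is not compact. For such an end, we use the following results of Thurston, Bonahon \cite{Bon} and Canary \cite{Can93}.
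\begin{itemize}
\item[(E2)] There are simple closed geodesics $\gamma_n$ on $F$ that are homotopic in $E$ to closed geodesics $\gamma_n^*$ of $N$ leaving every compact set, and such that $\gamma_n/\ell(\gamma_n)$ converges to a measured lamination. Its support is the \emph{ending lamination} $\lambda$, which is minimal and fills $F$.
\item[(E3)] If $F$ is incompressible and simple closed curves on $F$ converge projectively to a measure on $\lambda$, then their geodesic representatives in $N$ leave every compact set (see \cite[Section 2.2]{MinELC}).
\item[(E4)] If $F$ is closed and compressible, then $\lambda$ supports a measure in the Masur domain \cite[Corollary 10.2]{Can93}. In particular, its intersection numbers with the meridians on $F$ are bounded away from zero.
\end{itemize}
By an \emph{end invariant} we mean a parabolic curve or an ending lamination.

The preimage $\wt C\subset\H^3$ of $C$ is its universal cover. With its path metric it is quasi-isometric to $\Gamma$, so a bi-infinite quasi-geodesic in $\wt C$ determines a line. We say that the quasi-geodesic \emph{belongs to} $\cS$ if this line does.

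\section{Laminations in tight position}\label{sec:tight}

In this section $\lambda$ is an end invariant, with a transverse measure such that $i(\lambda,m)\geq\eta>0$ for all meridians $m$. We show that no leaf of its preimage $\wt\lambda\subset\partial\wt C$ belongs to $\cS$. Since no meridian misses $\lambda$, the loop theorem gives:
\begin{equation}\label{eq:loop}
\text{closed curves in $\partial\wt C-\wt\lambda$ are null-homotopic in $\partial\wt C$.}
\end{equation}

A \emph{disc system} is a collection $\Delta$ of disjoint essential discs with geodesic boundaries that cuts $C$ into balls and pieces with incompressible boundary. Any maximal collection of such discs is an example. A piece that is not a ball has freely indecomposable fundamental group \cite[Theorem 7.1]{Hem}, which is therefore one of the surface factors of $\Gamma$. In particular $\Delta$ is nonempty.

The preimage $\wt\Delta$ cuts $\wt C$ into \emph{chambers}. A chamber is either a ball, or is one-ended and bounded by planes. The discs of $\wt\Delta$ on its boundary are its \emph{doors}. Each disc of $\wt\Delta$ cuts $\wt C$ into two \emph{half-spaces}, whose limit sets are complementary open subsets of $\partial\Gamma$.

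A \emph{wave} is a geodesic arc in $\partial\wt C$, contained in a leaf of $\wt\lambda$ or disjoint from $\wt\lambda$, that has both endpoints on the same disc of $\wt\Delta$ and otherwise misses $\wt\Delta$. We say that $\lambda$ is in \emph{tight position} with respect to $\Delta$ if there are no waves.

\begin{lem}[compare Otal \cite{Ot}]\label{lem:tight}
The lamination $\lambda$ is in tight position with respect to some disc system.
\end{lem}

\begin{proof}
Choose $\Delta$ so that $\sum_{D\in\Delta}i(\lambda,\partial D)^2$ exceeds its infimum by less than $2\eta^2$, and suppose that $\tilde k$ is a wave.

Its projection $k$ to $\partial C$ is embedded. This is clear if $\tilde k$ lies in a leaf. Otherwise, \eqref{eq:loop} rules out geodesic monogons and bigons in $\partial\wt C-\wt\lambda$, so $\tilde k$ is embedded and meets each of its other translates at most once. If it did meet one, the two arcs would lie on one chamber and end on different doors. Closing each arc across its door would give two loops crossing exactly once on a sphere or a plane, which is impossible.

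Let $D\in\Delta$ contain the endpoints of $k$. Joining $k$ to the two arcs of $\partial D$ between them gives two curves $m'$ and $m''$. They are null-homotopic in $C$, and they are essential in $\partial C$ because they are geodesic bigons. So they are meridians, and $i(\lambda,m')+i(\lambda,m'')\leq i(\lambda,\partial D)$. Hence
\[
i(\lambda,m')^2+i(\lambda,m'')^2\leq i(\lambda,\partial D)^2-2\eta^2 .
\]
After a small isotopy, $m'$ and $m''$ bound disjoint discs in one piece, and together with $D$ these discs cut off a ball. Replace $D$ by both of them, discard parallel copies, and straighten the boundaries. The pieces change only by cutting off balls and attaching balls along single discs. So we obtain a disc system whose sum is below the infimum, a contradiction.
\end{proof}

Fix such a system $\Delta$. A geodesic of $\partial\wt C$ that does not cross $\wt\lambda$ meets each disc of $\wt\Delta$ at most once, since an innermost return would be a wave. Distinct discs are a definite distance apart, so:
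\begin{equation}\label{eq:qg}
\parbox{0.8\textwidth}{geodesics of $\partial\wt C$ that do not cross $\wt\lambda$, and that meet $\wt\Delta$ at uniformly bounded intervals, are uniform quasi-geodesics in $\wt C$.}
\end{equation}
This applies to the leaves of $\wt\lambda$, because $\lambda$ is minimal and crosses $\partial\Delta$.

A \emph{turn} is a pair of doors of a chamber that are joined by an arc of $\wt\lambda$ in that chamber. These arcs have bounded length, so there are finitely many orbits of turns.

\begin{lem}\label{lem:turn}
Let $D_0$ be a door of a chamber $V$, and divide the other doors into nonempty sets $Q$ and $Q'$, with $Q$ finite. Then some turn has one door in $Q$ and the other in $Q'$.
\end{lem}

\begin{proof}
Suppose not. Let $Y$ be a component of $V\cap\partial\wt C$ that meets a door in $Q$. It also meets a door in $Q'$, since it meets every door if $V$ is a ball, and infinitely many doors otherwise.

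Let $Z$ be the union of the circles of $\partial Y$ that bound doors in $Q$ and the arcs of $\wt\lambda\cap Y$ that meet them. Define $Z'$ likewise from $Q'$. Then $Z$ is compact, $Z'$ is closed, and they are disjoint. As there are no waves, $Z\cup Z'$ contains $\wt\lambda\cap Y$.

Take a compact subsurface of $Y$ that is a neighborhood of $Z$ and misses $Z'$. Its frontier misses $\wt\lambda$, and consists of closed curves and of arcs ending on $\partial D_0$. The closed curves are null-homotopic by \eqref{eq:loop}. Each arc is homotopic into $\partial D_0$ with its endpoints fixed, for otherwise it would straighten to a wave. These homotopies can be made in $Y$, which has geodesic boundary. Thus a transverse path in $Y-\partial D_0$ from a door in $Q$ to a door in $Q'$ crosses the frontier an even number of times. But such a path starts inside the subsurface and ends outside it.
\end{proof}

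\begin{prop}\label{prop:block}
If an end invariant $\lambda$ is disc-busting, then no leaf of $\wt\lambda$ belongs to $\cS$.
\end{prop}

\begin{proof}
Say that a line \emph{takes} a turn if it has one endpoint behind each of the two doors, as seen from their chamber. The lines that take some translate of every turn form an open set. This set contains the lines of all leaves of $\wt\lambda$, because $\lambda$ is minimal and leaves never recross a disc. So it suffices to find, for each separable $g\neq1$, a turn that no translate of $\Ax(g)$ takes.

Write $\Gamma=A*B$ with $g\in A$ and $B\neq1$. Give $h\in\Gamma$ the color $\chi(h)=1$ if its normal form begins with a letter of $B$, and the color $\chi(h)=0$ otherwise. The color is constant on each coset $hA$. For a finite generating set contained in $A\cup B$, it changes along only finitely many edges of the Cayley graph. Hence $\chi$ induces a continuous surjection $\partial\Gamma\to\{0,1\}$, and the two endpoints of any translate of $\Ax(g)$ have the same color. We look for a turn that has only the color $0$ behind one door, and only the color $1$ behind the other.

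Extend $\chi$ from $\partial\Gamma$ to a continuous real function on $\wt C\cup\partial\Gamma$. Choose a disc $D_*$ of $\wt\Delta$, and a compact connected set $W\subset\wt C$ containing $D_*$ and $\chi^{-1}(1/2)$. A connected set that misses $W$ has at most one color at infinity. Call a half-space \emph{outward} if its interior misses $D_*$. All but finitely many outward half-spaces miss $W$, so only finitely many have both colors at infinity. If none does, then the two sides of $D_*$ have different colors, and any turn containing $D_*$ will do.

Otherwise, take an outward half-space $H$ that is minimal among those with both colors. Let $D_0$ be the disc bounding it, and let $V\subset H$ be the adjacent chamber. Each other door of $V$ has a single color behind it. If $V$ is a ball, there are finitely many such doors and both colors occur. If $V$ is one-ended, then $H$ is the union of a connected set missing $W$, a bounded set, and the half-spaces behind finitely many doors. Then all but finitely many doors have one color, and at least one door has the other. In both cases Lemma \ref{lem:turn} gives the required turn.
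\end{proof}

\section{Short geodesics}

In this section we show that if the end invariants are disc-busting, then the axes of short elements stay away from $\cS$, with finitely many exceptions up to conjugacy. This takes the place of Mj's theorem. The first step is an area estimate, which holds whether or not $F$ is compressible.

\begin{lem}\label{lem:area}
For each end $E=F\times[0,\infty)$ there is a constant $K$ with the following property. Let $a^*\subset F\times(0,s)$ be a primitive closed geodesic of length at most $L$, at distance $r>1$ from $F$. Let $\gamma$ be a simple closed geodesic on $F$ that is homotopic in $E$ to a closed geodesic $\gamma^*\subset F\times(s,\infty)$ with $d(a^*,\gamma^*)>1$. Then some nonzero power of $a^*$ is homotopic in $N$ to a closed curve $b$ on $F$ with
\[
i(b,\gamma)\leq Ke^{-r}\ell(\gamma).
\]
\end{lem}

\begin{proof}
Let $a\in\Gamma$ represent $a^*$. Project $a^*$ to a curve $\alpha$ on $F$, and make $\alpha$ transverse to $\gamma$. In the solid torus $\H^3/\langle a\rangle$, this homotopy lifts to a homotopy from the core geodesic to a closed lift $\hat\alpha$ of $\alpha$. Since $\gamma^*$ misses $a^*$, the lifts of $\gamma$ to the solid torus are disjoint, properly embedded copies of $\mathbb R$. Call such a lift \emph{odd} if it crosses $\hat\alpha$ an odd number of times, and let $\nu$ be the number of odd lifts.

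\smallskip
\emph{There is a curve $b$ with $i(b,\gamma)\leq\nu$.} If a lift of $\gamma$ crosses $\hat\alpha$ twice, cut $\hat\alpha$ at two crossings. Rejoin the ends by two copies of the segment between them, one on each side of that lift. This removes two crossings and preserves the homology class mod $2$. Repeating, we reach a union of closed curves in the preimage of $F$ with $\nu$ crossings in all. One of these curves is nonzero in $H_1(\H^3/\langle a\rangle;\Z/2)$, and we let $b$ be its projection.

\smallskip
\emph{Each odd lift contributes a definite area.} Let $U\subset\H^3$ be the $1$-neighborhood of the axis $\tilde a^*$ of $\rho(a)$. Take a lift $\tilde\gamma\subset\H^3$ of $\gamma$ that covers an odd lift, and let $\tilde\gamma^*$ be the geodesic with the same endpoints. By discreteness these are not endpoints of $\tilde a^*$. So $\tilde\gamma$ and $\tilde\gamma^*$ form a loop in $\H^3\cup\partial\H^3$ that misses the closure of $U$.

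This loop links $\tilde a^*$ an odd number of times. Indeed, it bounds the lifted strip made of $\gamma\times[0,s]$ and a homotopy to $\gamma^*$ inside $F\times[s,\infty)$. A bounded homotopy missing the loop moves $\tilde a^*$ to a lift of $\alpha\times\{s/2\}$, and this lift crosses the strip an odd number of times.

Orient $\gamma$. The loop also bounds the cone made of the rays from the points of $\tilde\gamma$ to its forward endpoint, as one sees in the Klein model. In cylindrical coordinates about $\tilde a^*$, forgetting the height is a $1$-Lipschitz map from $U$ onto a hyperbolic disc of radius $1$. The loop links every fibre of this map, so the cone meets every fibre. Hence the cone has area at least $1$ inside $U$, counted with multiplicity.

\smallskip
\emph{The total area is small.} Parametrize a cone by arc length $u$ along $\tilde\gamma$ and distance $t$ along the rays. With the apex at $\infty$ in the upper half-space, one sees that the area element is at most $e^{-t}\,du\,dt$. Only points with $t\geq r-1$ can lie in a translate of $U$. Let $P$ be the part of the cone where $t\geq r-1$ and $u$ runs through one period. Then $\area(P)\leq K_1e^{-r}\ell(\gamma)$, where $K_1$ depends only on $F$.

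Each point $x\in\H^3$ lies in at most $K_2=K_2(L)$ translates of $U$. To see this, note that the corresponding conjugates of $a$ lie in the compact set of isometries that move $x$ at most $L+2$. Any two of them, $h$ and $h'$, generate a non-elementary discrete group. So $f=h^{-1}h'$ satisfies J\o rgensen's inequality $|\mathrm{tr}^2f-4|+|\mathrm{tr}[f,h]-2|\geq1$ \cite{Jor}, which keeps $h$ and $h'$ a definite distance apart.

Summing over one cone from each $\langle a\rangle$-orbit, we conclude that
\[
\nu\leq\sum_{h\in\Gamma/\langle a\rangle}\area(P\cap hU)\leq K_1K_2\,e^{-r}\ell(\gamma).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:short}
Suppose that every end invariant is disc-busting. Then some closed invariant set of lines disjoint from $\cS$ contains the axes of all short elements, except for those in finitely many loxodromic conjugacy classes.
\end{prop}

\begin{proof}
The lines $\Ax(a)$ with $\rho(a)$ parabolic form finitely many closed orbits, and these miss $\cS$ by Proposition \ref{prop:block}. Suppose that the statement fails. Then Lemma \ref{lem:limit} gives elements $a_n$, representing distinct primitive closed geodesics $a_n^*$ of length at most $L$, such that $\Ax(a_n)$ converges to some $l\in\cS$. The $a_n^*$ lie in $N_0$ and in the convex core, and only finitely many meet any compact set. So we may assume that they exit one geometrically infinite end $F\times[0,\infty)$. Let $\lambda$ be its ending lamination.

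Let $\cG$ be the set of complete geodesics on $F$ that do not cross $\lambda$. Since $\lambda$ fills $F$, each ray of such a geodesic is asymptotic to a leaf of $\lambda$ or to a component of $\partial F$. Take $\Delta$ as in Lemma \ref{lem:tight} for $\lambda$. Both $\lambda$ and the components of $\partial F$ are disc-busting, so each such ray crosses $\partial\Delta$. By compactness the crossings occur at bounded intervals. By \eqref{eq:qg}, the members of $\cG$ lift to uniform quasi-geodesics in $\wt C$.

Apply Lemma \ref{lem:area} to $a_n^*$ and a sufficiently late term of the sequence in (E2), which we rename $\gamma_n$. We obtain closed geodesics $b_n$ on $F$, representing powers of $a_n$, with $i(b_n,\gamma_n)/\ell(\gamma_n)\to0$. If segments of the $b_n$ converged to a segment crossing $\lambda$, its transverse measure would bound these ratios away from zero along that subsequence. So every geodesic that is a limit of the $b_n$ lies in $\cG$. Thus, for any given length and all large $n$, each segment of $b_n$ of that length is close to a member of $\cG$. By the local-to-global principle, the $b_n$ eventually lift to uniform quasi-geodesics in $\wt C$.

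Take the lift of $b_n$ whose line is $\Ax(a_n)$. Since $\Ax(a_n)\to l$, these lifts meet a fixed compact set. A subsequence converges to a lift of a member of $\cG$ whose line is $l$. The translates of this limit belong to $\cS$, and they accumulate on a lift of a leaf of $\lambda$ or of a component of $\partial F$. That lift then belongs to $\cS$, contradicting Proposition \ref{prop:block}.
\end{proof}

\section{Sufficient condition}

In this section we use short elements to build a coarsely Lipschitz map from the convex hull of the limit set to each separable axis.

\begin{prop}\label{prop:suff}
If every end invariant is disc-busting, then $\rho$ is separable-stable.
\end{prop}

\begin{proof}
Fix a point $o$ in the convex hull of the limit set of $\rho(\Gamma)$, and a point $o'\in X$. For each $x$ in the hull, choose by (E1) an element $a_x\neq1$ that moves $x$ at most $L_0$, and choose an orbit point $h_xo$ nearest to $x$. Let $y(x)$ be the point of $\Ax(a_x)$ nearest to $h_xo'$. We claim that there is $K$ such that
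\begin{equation}\label{eq:lip}
d\bigl(\pi_l(y(x)),\pi_l(y(x'))\bigr)\leq K\qquad\text{whenever $l\in\cS$ and $d(x,x')\leq1$.}
\end{equation}

The points that a loxodromic element moves at most $L$ lie in a bounded neighborhood of its axis in $\H^3$. So there is $R$ such that the exceptional elements of Proposition \ref{prop:short} move every $x$ with $d(x,\Gamma o)>R$ by more than $L$.

Suppose that $d(x,\Gamma o)>R$. The elements $a_x$, $a_{x'}$ and $a_xa_{x'}$ all move $x$ at most $2L_0+2=L$, so none of them is exceptional. Then \eqref{eq:lip} follows from Lemma \ref{lem:proj}, with $\cA$ the set given by Proposition \ref{prop:short} and $\cB=\cS$.

Suppose that $d(x,\Gamma o)\leq R$. Then $h_x^{-1}h_{x'}$, $h_x^{-1}a_xh_x$ and $h_x^{-1}a_{x'}h_x$ move $o$ a bounded distance, so they lie in a fixed finite set. Hence $y(x)$ and $y(x')$ are both within a bounded distance of $h_xo'$. This proves \eqref{eq:lip}. It also shows that $y(ho)$ is within a bounded distance of $ho'$ for all $h\in\Gamma$.

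Now let $h$ and $h'$ be vertices on a geodesic of the Cayley graph whose line $l$ is in $\cS$. The points $ho'$ and $h'o'$ are within a bounded distance of $l$, and therefore of $\pi_l(y(ho))$ and $\pi_l(y(h'o))$ respectively. Divide $[ho,h'o]$ into steps of length at most $1$ and apply \eqref{eq:lip}. This gives
\[
d_X(ho',h'o')\leq K\,d_{\H^3}(ho,h'o)+K',
\]
with $K$ and $K'$ independent of $h$, $h'$ and $l$. The left side is comparable to the word distance from $h$ to $h'$, and the orbit map to $\H^3$ is Lipschitz. So $\rho$ is separable-stable.
\end{proof}

\section{Necessary condition}

In this section we apply Lemma \ref{lem:proj} with $\cA=\cS$. The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:nec}
If $\rho$ is separable-stable, then every end invariant is disc-busting.
\end{prop}

\begin{proof}
By Definition \ref{def:ss} and the Morse lemma, nontrivial separable elements are loxodromic, and their closed geodesics lie in one compact subset of $N$. Passing to limits, we also see that a quasi-geodesic of $\wt C$ that belongs to $\cS$ is a quasi-geodesic of $\H^3$.

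A parabolic curve is not separable, so it crosses every meridian and is disc-busting. Let $\lambda$ be the ending lamination of an end $F\times[0,\infty)$.

Suppose first that $F$ is compressible. Then it contains a meridian, which misses all parabolic curves. So there are no parabolic curves, and $F$ is closed. A meridian on another component of $\partial C$ would make the curves $\gamma_n$ of (E2) separable, although the $\gamma_n^*$ leave every compact set. Hence all meridians lie on $F$, and $\lambda$ is disc-busting by (E4).

Now suppose that $F$ is incompressible. By a theorem of Thurston, finitely generated subgroups of a convex cocompact Kleinian group of infinite covolume are convex cocompact \cite[Proposition 7.1]{Mor}. Apply this to $\pi_1(F)$ acting on $X$. It follows that geodesics on $F$ lift to uniform quasi-geodesics in $\wt C$, and that there is $\kappa>0$ with $\|c\|\geq\kappa\,\ell(c)$ for all closed geodesics $c$ on $F$.

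Choose simple closed geodesics $c_n$ converging to $\lambda$ in the Hausdorff topology, for instance curves carried by finer and finer train track neighborhoods. We may assume that $c_n/\ell(c_n)$ converges to a measured lamination $\mu$, whose support is $\lambda$ by minimality. We also write $c_n$ for a corresponding element of $\Gamma$.

The second alternative of Lemma \ref{lem:limit} cannot hold for the $c_n$. If it did, a lift of a leaf of $\lambda$ would belong to $\cS$, and so would be a quasi-geodesic in $\H^3$. That leaf is dense in $\lambda$. So for any given length and all large $n$, each segment of $c_n$ of that length is close to the leaf. By the local-to-global principle, the $c_n$ would eventually lift to uniform quasi-geodesics in $\H^3$. Their geodesic representatives would then stay within a bounded distance of $C$, contrary to (E3).

We may therefore assume that all $\Ax(c_n)$ lie in a closed invariant set $\cB$ disjoint from $\cS$. Let $K$ be given by Lemma \ref{lem:proj} for $\cA=\cS$ and this $\cB$. Fix $c=c_n$. For a nontrivial proper free factor $A$, put
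\[
I(A)=\bigcup_{a\in A-\{1\}}\pi_{\Ax(c)}(\Ax(a)).
\]
Lemma \ref{lem:proj} gives $\diam I(A)\leq K$. Together with Lemma \ref{lem:product}, it gives
\begin{equation}\label{eq:factors}
\diam\bigl(I(A)\cup I(B)\bigr)\leq3K\qquad\text{whenever }\Gamma=A*B .
\end{equation}

Let $m=\partial D$ be any meridian, and let $T$ be the tree dual to the lifts of $D$ to $\wt C$. Its vertex stabilizers $\Gamma_v$ are nontrivial proper free factors. Let $v$ and $w$ be adjacent vertices. If $D$ separates $C$, then $\Gamma=\Gamma_v*\Gamma_w$. If not, then $\Gamma=\Gamma_v*\langle t\rangle=\Gamma_w*\langle t\rangle$ for some $t$ with $tv=w$. In both cases \eqref{eq:factors} gives $\diam(I(\Gamma_v)\cup I(\Gamma_w))\leq6K$.

One period of a lift of $c$ leads from some vertex $v$ to $cv$ through $i(c,m)$ edges. The set $I(\Gamma_{cv})=cI(\Gamma_v)$ is the translate of $I(\Gamma_v)$ by $\|c\|$ along $\Ax(c)$. Therefore
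\[
\kappa\,\ell(c_n)\leq\|c_n\|\leq6K\,i(c_n,m).
\]
Dividing by $\ell(c_n)$ and letting $n\to\infty$, we get $i(\mu,m)\geq\kappa/(6K)$. This bound does not depend on $m$, so $\lambda$ is disc-busting.
\end{proof}

\end{document}
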